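\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathrsfs,amssymb,amsmath,amsthm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\QR}{\mathrm{(QR)}}
\newcommand{\QRo}{\mathrm{(QR_0)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Direct proofs of quantitative Runge type theorems]{Direct proofs of quantitative Runge type approximation theorems for constant coefficient operators}
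\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the quantitative Runge type approximation theorems of Debrouwere and Kalmes. These concern arbitrary constant coefficient operators on convex sets, elliptic and parabolic operators, and the one-dimensional wave operator. The given solution is cut off, mollified, and then corrected by a function that is exponentially small on the set of approximation. For convex sets the correction is an explicit Fourier integral, and for elliptic and parabolic operators it comes from the binomial theorem. No boundary regularity is needed, and for the wave operator the geometric hypothesis may be placed on the set of approximation.\\

\noindent Keywords: Quantitative Runge approximation; Lax--Malgrange theorem; Fundamental solutions; Pole pushing\\

\noindent MSC 2020: 35A35, 35E20, 35E05
\end{abstract}

\maketitle

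\section{Introduction and statement of the main results}

By Runge's theorem \cite{Runge}, a function holomorphic near a compact set $K\subseteq\C$ with connected complement is a uniform limit on $K$ of entire functions. Lax \cite{Lax} and Malgrange \cite{Malgrange} extended this to elliptic equations, and Malgrange also treated arbitrary constant coefficient equations on convex sets. For non-elliptic operators on non-convex sets we refer to \cite{Jones,Kalmes} and to the recent work of Cia\'s and Kalmes \cite{CK}.

A \emph{quantitative} Runge theorem says how large the approximating solution must be allowed to become in order to reach a given accuracy. Results of this kind were obtained by Petzsche \cite{Petzsche} for holomorphic functions and by R\"uland and Salo \cite{RS} for second order elliptic equations. Debrouwere and Kalmes \cite{DK} proved that the cost is polynomial for four classes of constant coefficient problems. The purpose of this note is to prove their four theorems by a direct and elementary method.

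Throughout, $P\in\C[\xi_1,\ldots,\xi_d]$ has degree $m$ and principal part $P_m$, and $D=-i\partial$. We assume $m\geq1$, since all statements are trivial for non-zero constants. For $X\subseteq\R^d$ open, $\E(X)$ is the space of smooth functions on $X$, and $\E_P(X)$ is the subspace of \emph{zero solutions}, that is, of those $f$ with $P(D)f=0$. We write
\[
\|f\|_{K,r}=\sup_{x\in K,\,|\beta|\leq r}|\partial^\beta f(x)|,\qquad \|f\|_K=\|f\|_{K,0}.
\]
By a \emph{triple} $(K,L,X)$ we mean compact sets $K,L$ and an open set $X$ with $K\subseteq\inte L$ and $L\subseteq X$. A triple \emph{satisfies} $\QR$ if for every compact $M\subseteq X$ and all $r_1,r_2\in\N_0$ there are $s,C>0$ such that, for each open $Y\supseteq L$,
\begin{gather}
\forall f\in\E_P(Y),\ \varepsilon\in(0,1)\ \ \exists h_\varepsilon\in\E_P(X):\nonumber\\
\|f-h_\varepsilon\|_{K,r_1}\leq\varepsilon\|f\|_{L,r_1+1}\quad\text{and}\quad
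\|h_\varepsilon\|_{M,r_2}\leq\frac{C}{\varepsilon^s}\|f\|_L.\label{eq:QR}
\end{gather}
It \emph{satisfies} $\QRo$ if this is true even with $\|f\|_L$ in place of $\|f\|_{L,r_1+1}$.

The first result is \cite[Theorem 1.1]{DK}.

\begin{theorem}\label{thm:convex}
Let $P$ be arbitrary. Every triple $(K,L,\R^d)$ with $K$ convex satisfies $\QR$. If $P$ is hypoelliptic, it satisfies $\QRo$.
\end{theorem}

The next two results are a quantitative Lax--Malgrange theorem and its parabolic counterpart.

\begin{theorem}\label{thm:elliptic}
Let $P$ be elliptic and let $(K,L,X)$ be a triple such that no bounded component of $\R^d\setminus K$ is contained in $X$. Then $(K,L,X)$ satisfies $\QRo$.
\end{theorem}

\begin{theorem}\label{thm:parabolic}
Let $P(D)=\gamma D_t^l-Q(D_x)$ on $\R\times\R^n$, where $Q$ is elliptic of degree $m$, $1\leq l<m$, and $\gamma\in\C\setminus\{0\}$. Assume that $Q_m(\xi)\neq\gamma\tau^l$ for all $\tau\in\R$ and $\xi\in\R^n\setminus\{0\}$. Let $(K,L,G)$ be a triple in $\R^n$ such that no bounded component of $\R^n\setminus K$ is contained in $G$. Then, for $t_1\leq t_2$ and $\delta>0$, the triple
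\[
\big([t_1,t_2]\times K,\ [t_1-\delta,t_2+\delta]\times L,\ \R\times G\big)
\]
satisfies $\QRo$.
\end{theorem}

These contain \cite[Theorems 1.2 and 1.3]{DK}, where $K$ is in addition the closure of an open set with continuous boundary. The last result concerns the wave operator. The notion of $P$-convexity is recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:wave}
Let $P(D)=\partial_t^2-\partial_x^2$ and let $(K,L,X)$ be a triple in $\R^2$ with $X$ $P$-convex for supports. Let $F=K$ or $F=L$. Assume that for every line $\Gamma$ of direction $(1,1)$ or $(1,-1)$, no bounded component of $\Gamma\setminus F$ is contained in $X$. Then $(K,L,X)$ satisfies $\QR$.
\end{theorem}

The case $F=L$ contains \cite[Theorem 1.4]{DK}, see Remark~\ref{rem:DK}. A version with the geometric condition on $K$, as in the case $F=K$, was left open in \cite{DK}.

Let us compare our method with the earlier ones. In \cite{DK}, qualitative Runge theorems are combined with a refinement of the linear topological invariant $(\Omega)$ for $\E_P(X)$. That refinement is derived from the surjectivity of $P(D)$ on $\D'(X\times\R)$ by means of Grothendieck's factorization theorem, the kernel theorem, and derived projective limits. We bypass all of this, and in particular neither use nor reprove the abstract criterion \cite[Proposition 5.1]{DK}.

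The work closest to ours is the sequel \cite{DK2}. There $(\Omega)$ is characterized, through projective spectra, by the existence of fundamental solutions that are small on a given set. For convex sets these are then produced from H\"ormander's construction of fundamental solutions. The cut-off and mollification scheme of Proposition~\ref{prop:cutoff} and the use of such small solutions are taken from \cite{DK2}. We apply the scheme directly to the function to be approximated, and replace H\"ormander's construction by the explicit formula of Wagner \cite{Wagner}, in which we let the nodes tend to infinity. For Theorem~\ref{thm:convex} this leaves only Fourier inversion and a finite difference. The non-convex case rests on a version of Runge's pole pushing (Lemma~\ref{lem:push}) that uses translations in place of Taylor expansions and so loses no derivatives.

Section~\ref{sec:prelim} lists the classical facts we need and describes the strategy. Section~\ref{sec:convex} contains the complete proof of Theorem~\ref{thm:convex}. Pole pushing is carried out in Section~\ref{sec:push}, and Theorems~\ref{thm:elliptic}--\ref{thm:wave} are proved in Section~\ref{sec:final}.

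\section{Preliminaries and outline of the proof strategy}\label{sec:prelim}

We write $\D(S)$ for the smooth functions on $\R^d$ with compact support in $S$, and set $|g|_k=\|g\|_{\R^d,k}$ and $\partial_a=\sum_j a_j\partial_j$. The polynomial $\overline P$ has the conjugate coefficients of $P$, and $\check P(\xi)=P(-\xi)$. The constant $C\geq1$ may change from line to line, but never depends on $f$, $g$, $\varepsilon$ or $N$.

If $P$ is hypoelliptic, then $\E_P(B(0,\rho))$ is complete under locally uniform convergence. By the open mapping theorem, for all $\rho>0$ and $\beta\in\N_0^d$ there is thus $C$ with
\begin{equation}\label{eq:hypo}
|\partial^\beta u(x)|\leq C\|u\|_{\overline B(x,\rho)}\qquad\text{for all zero solutions $u$ near }\overline B(x,\rho).
\end{equation}
The following three textbook results are not needed for Theorem~\ref{thm:convex}.
\begin{itemize}
\item[(A)] A polynomial is \emph{semi-elliptic} of type $(m_1,\ldots,m_d)\in\N^d$ if all its monomials $c_\alpha\xi^\alpha$ satisfy $\sum_j\alpha_j/m_j\leq1$, and the sum of those with $\sum_j\alpha_j/m_j=1$ has no zero in $\R^d\setminus\{0\}$. Such polynomials are hypoelliptic \cite[Theorem 11.1.11]{H2}.
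\item[(B)] For $u\in\E'(\R^d)$, the sets $\supp u$ and $\supp\check P(D)u$ have the same convex hull \cite[Theorem 7.3.2]{H1}.
\item[(C)] An open set $X$ is \emph{$P$-convex for supports} if, for each compact $M\subseteq X$, all $u\in\E'(X)$ with $\supp\check P(D)u\subseteq M$ are supported in one compact subset of $X$. In this case $P(D)\E(X)=\E(X)$ \cite{Malgrange}, \cite[Section 10.6]{H2}.
\end{itemize}

Our strategy is as follows. After cutting off and mollifying $f$, we have a function that solves the equation up to a source term supported away from $K$. We remove this source by subtracting a solution of the inhomogeneous equation that is very small on $K$. The next definition describes what is required.

\begin{definition}\label{def:removable}
Fix compact sets $K,M\subseteq\R^d$, an open set $\Omega\subseteq\R^d$, and $r\in\N_0$. Put $k=r+d+1$. A point $y\in\R^d\setminus K$ is \emph{removable} for $(K,M,\Omega,r)$ if there are an open neighborhood $V$ of $y$ and $C\geq1$ such that for all $g\in\D(V)$ and $N\in\N$ some $v\in\E(\R^d)$ satisfies
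\[
P(D)v=g\ \text{ in }\Omega,\qquad \|v\|_{K,r}\leq C2^{-N}|g|_k,\qquad \|v\|_{M,r}\leq C^N|g|_k.
\]
\end{definition}

The removable points form an open set. It contains every point outside $K\cup\overline\Omega$, as one sees by taking $v=0$. In each of the four theorems we shall show that all points outside $K$, or outside a suitable larger compact set, are removable.

\section{Approximation on convex sets}\label{sec:convex}

We first show that removability is enough. Convexity plays no role here.

\begin{proposition}\label{prop:cutoff}
Let $K,L$ be compact with $K\subseteq\inte L$, and let $r=\max\{r_1,r_2\}$. Assume that every point outside $K$ is removable for $(K,M,\Omega,r)$. Then there are $s,C>0$ such that for each zero solution $f$ near $L$ and each $\varepsilon\in(0,1)$ there is $h_\varepsilon\in\E(\R^d)$ that satisfies \eqref{eq:QR} and $P(D)h_\varepsilon=0$ in $\Omega$. If $P$ is hypoelliptic, $\|f\|_{L,r_1+1}$ may be replaced by $\|f\|_L$.
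\end{proposition}

\begin{proof}
Choose $\delta>0$ and $\psi\in\D(\inte L)$ with $\psi=1$ on $K+B(0,2\delta)$, and $\chi\in\D(B(0,\delta))$ with integral $1$. Put $f_\varepsilon=(\psi f)*\varepsilon^{-d}\chi(\cdot/\varepsilon)$. The mean value theorem and differentiation of the mollifier give
\begin{equation}\label{eq:moll}
\|f-f_\varepsilon\|_{K,r_1}\leq C\varepsilon\|f\|_{K+\overline B(0,\delta),r_1+1},\qquad
|f_\varepsilon|_{k+m}\leq C\varepsilon^{-k-m}\|f\|_L.
\end{equation}
The function $P(D)f_\varepsilon$ is supported in the compact set $S=(L+\overline B(0,\delta))\setminus(K+B(0,\delta))$, which does not meet $K$. Cover $S$ by finitely many neighborhoods $V_\nu$ as in Definition~\ref{def:removable}, and take $\varphi_\nu\in\D(V_\nu)$ with $\sum_\nu\varphi_\nu=1$ on $S$.

Let $N\in\N$ be minimal with $2^{-N}\leq\varepsilon^{k+m+1}$, so that $N\leq1+(k+m+1)\log_2(1/\varepsilon)$. Let $v_\nu$ be the function that Definition~\ref{def:removable} provides for $g=\varphi_\nu P(D)f_\varepsilon$ and this $N$. By \eqref{eq:moll}, for some $s\geq k+m$ independent of $f$ and $\varepsilon$,
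\[
\|v_\nu\|_{K,r}\leq C\varepsilon\|f\|_L,\qquad \|v_\nu\|_{M,r}\leq C\varepsilon^{-s}\|f\|_L.
\]
Hence $h_\varepsilon=f_\varepsilon-\sum_\nu v_\nu$ is a zero solution in $\Omega$, and
\[
\|f-h_\varepsilon\|_{K,r_1}\leq C\varepsilon\big(\|f\|_{K+\overline B(0,\delta),r_1+1}+\|f\|_L\big),\qquad
\|h_\varepsilon\|_{M,r_2}\leq C\varepsilon^{-s}\|f\|_L.
\]
The bracket is at most $2\|f\|_{L,r_1+1}$. For hypoelliptic $P$ it is at most $C\|f\|_L$, by \eqref{eq:hypo}. It remains to replace $\varepsilon$ by a fixed small multiple of $\varepsilon$.
\end{proof}

The next lemma is Wagner's formula \cite{Wagner} with the nodes $t,t+1,\ldots,t+m$. The point of this choice is that the coefficients do not depend on $t$.

\begin{lemma}\label{lem:wagner}
Let $\eta\in\R^d$ with $P_m(\eta)\neq0$. There are linear maps $R_t:\D(\R^d)\to\E(\R^d)$, $t\geq0$, which commute with translations and satisfy $P(D)R_tg=g$. For $S$ compact and $r\in\N_0$ there is $C$, independent of $t$, such that
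\begin{equation}\label{eq:wagner}
|\partial^\beta R_tg(x)|\leq C|g|_{r+d+1}\max_{y\in S,\ 0\leq j\leq m}e^{(t+j)\langle\eta,y-x\rangle}
\end{equation}
for all $g\in\D(S)$, $x\in\R^d$ and $|\beta|\leq r$.
\end{lemma}

\begin{proof}
Write $\zeta=\xi+it\eta$ and $\hat g(\zeta)=\int e^{-i\langle y,\zeta\rangle}g(y)\,dy$. Define
\[
G_tg(x)=(2\pi)^{-d}\int_{\R^d}e^{i\langle x,\zeta\rangle}\,\hat g(\zeta)\,\frac{\overline{P(\zeta)}}{P(\zeta)}\,d\xi,
\]
where the quotient is read as $1$ if $P(\zeta)=0$. The quotient has modulus $1$, and integration by parts gives, for every $\beta$,
\[
|\zeta^\beta e^{i\langle x,\zeta\rangle}\hat g(\zeta)|\leq C(1+|\xi|)^{-d-1}|g|_{|\beta|+d+1}\max_{y\in S}e^{t\langle\eta,y-x\rangle}.
\]
So $G_tg$ is smooth, and $G_t,\ldots,G_{t+m}$ all obey the bound in \eqref{eq:wagner}. They clearly commute with translations. Since $\overline{P(\zeta)}=\overline P(\zeta-2it\eta)$, Fourier inversion yields
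\[
P(D)G_tg=\overline P(D-2it\eta)g.
\]
The right-hand side is a polynomial in $t$ with leading term $(-2i)^m\overline{P_m(\eta)}\,g\,t^m$. Its $m$-th difference is therefore $m!\,(-2i)^m\overline{P_m(\eta)}\,g$, and we may take
\[
R_t=\frac{1}{m!\,(2i)^m\overline{P_m(\eta)}}\sum_{j=0}^m(-1)^j\binom mj G_{t+j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $y_0\notin K$. As $K$ is compact and convex, the vectors $\eta$ with $\langle\eta,y_0-x\rangle<-1$ for all $x\in K$ form a non-empty open set. So one of them has $P_m(\eta)\neq0$. Choose a closed ball $S$ about $y_0$ such that $\langle\eta,y-x\rangle\leq-1$ for all $y\in S$ and $x\in K$. For $g\in\D(S)$ and $N\in\N$, the function $v=R_Ng$ solves $P(D)v=g$ in $\R^d$, and \eqref{eq:wagner} gives
\[
\|v\|_{K,r}\leq Ce^{-N}|g|_k,\qquad \|v\|_{M,r}\leq C^N|g|_k.
\]
Thus $y_0$ is removable for $(K,M,\R^d,r)$, and Proposition~\ref{prop:cutoff} applies with $\Omega=\R^d$.
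\end{proof}

Note that the approximant $h_\varepsilon$ constructed in this proof is explicit and linear in $f$.

\section{Pushing sources along a subspace}\label{sec:push}

We say that $P$ \emph{satisfies Cauchy estimates along} a subspace $W\subseteq\R^d$ if there is $A\geq1$ such that
\begin{equation}\label{eq:cauchy}
|\partial_a^ju(x)|\leq\Big(\frac{Aj|a|}{\rho}\Big)^j\|u\|_{\overline B(x,\rho)}
\end{equation}
for all $a\in W$, $j\in\N$, $\rho\in(0,1]$, and all zero solutions $u$ near $\overline B(x,\rho)$. It suffices to check the case $j=1$, which can then be applied $j$ times with radius $\rho/j$.

The following lemma is classical, cf.\ \cite[Section 11.4]{H2}. We include a short proof, based on Agmon's device of adding variables \cite{Agmon}.

\begin{lemma}\label{lem:cauchy}
If $P$ is semi-elliptic of type $(m_1,\ldots,m_d)$, then it satisfies Cauchy estimates along $W=\operatorname{span}\{e_j\,;\,m_j=\max_i m_i\}$.
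\end{lemma}

\begin{proof}
Let $P=\sum c_\alpha\xi^\alpha$, $\mu=m_1\cdots m_d$ and $w_j=\mu/m_j$. With two new variables $\sigma_1,\sigma_2$, put
\[
H=\sum c_\alpha\xi^\alpha\sigma_1^{\mu-\langle w,\alpha\rangle},\qquad \widetilde P=\overline HH+\sigma_1^{2\mu}+\sigma_2^{2\mu}.
\]
Every monomial $\xi^\alpha\sigma^\beta$ of $\widetilde P$ has $\langle w,\alpha\rangle+|\beta|=2\mu$. At a real zero of $\widetilde P$ we have $\sigma=0$ and $H(\xi,0)=0$, hence $\xi=0$. So $\widetilde P$ is semi-elliptic of type $(2m_1,\ldots,2m_d,2\mu,2\mu)$, and it is hypoelliptic by (A).

Let $u$ be a zero solution of $P(D)$ near $\overline B(0,\rho)$. Choose $\kappa\in(0,1]$ with $\kappa^{\min_j w_j}=\rho$ and $\omega\in\C$ with $\omega^{2\mu}=-1$. The function
\[
U(x,z)=u(\kappa^{w_1}x_1,\ldots,\kappa^{w_d}x_d)\,e^{i\kappa(z_1+\omega z_2)}
\]
is defined near the closed unit ball of $\R^{d+2}$, and on that ball $|U|\leq e\|u\|_{\overline B(0,\rho)}$. It is annihilated by $H(D)$ and by $D_{z_1}^{2\mu}+D_{z_2}^{2\mu}$, hence by $\widetilde P(D)$. For $a\in W$, estimate \eqref{eq:hypo} for $\widetilde P$ on the unit ball gives
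\[
\rho|\partial_au(0)|=|\partial_aU(0)|\leq C|a|\,\|u\|_{\overline B(0,\rho)},
\]
with $C$ independent of $\rho$ and $u$.
\end{proof}

We come to the main step for non-convex sets.

\begin{lemma}\label{lem:push}
Let $P$ satisfy Cauchy estimates along $W$, and fix $(K,M,\Omega,r)$. If one point of a component of $(x+W)\setminus K$ is removable, then all its points are.
\end{lemma}

\begin{proof}
Since the removable points form an open set, it suffices to show that a point $y\notin K$ is removable if it is a limit of removable points of $y+W$. Fix $\rho\in(0,1]$ with $3\rho<\dist(y,K)$, and $a\in W$ with $|a|\leq\rho/(2eA)$ such that $y+a$ is removable. Choose $q\in\N$ so large that $V=B(y+a,2\rho/q)$ serves for $y+a$ in Definition~\ref{def:removable}. We show that $B(y,\rho/q)$ serves for $y$.

Let $g\in\D(B(y,\rho/q))$ and $N\in\N$. Put $p=qN$ and $T\phi=\phi(\cdot-a/p)$. By the binomial theorem, the operators
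\[
T_j=\binom pjT^{p-j}(1-T)^j,\qquad 0\leq j\leq p,
\]
add up to the identity. Split $g=g'+g''$ with $g'=\sum_{j\leq N}T_jg$ and $g''=\sum_{j>N}T_jg$. Both parts are supported in $\overline B(y,2\rho)$, and $|g'|_k,|g''|_k\leq3^p|g|_k$.

The part $g'$ is a linear combination of the translates $T^ig$ with $p-N\leq i\leq p$, so $g'\in\D(V)$. Definition~\ref{def:removable}, with $N+2p$ in place of $N$, gives $v'$ with $P(D)v'=g'$ in $\Omega$ and
\[
\|v'\|_{K,r}\leq C2^{-N}4^{-p}3^p|g|_k\leq C2^{-N}|g|_k,\qquad \|v'\|_{M,r}\leq C^{N+2p}3^p|g|_k.
\]

For the part $g''$, take $R_0$ from Lemma~\ref{lem:wagner} for any admissible $\eta$. Put $u=R_0g$ and
\[
v''=R_0g''=\sum_{j>N}T_ju.
\]
Then $P(D)v''=g''$, and $\|v''\|_{M,r}\leq C3^p|g|_k$ by \eqref{eq:wagner}. Moreover, $u$ is a zero solution near $K+\overline B(0,2\rho)$, and $\|u\|_{K+\overline B(0,2\rho),r}\leq C|g|_k$. From
\[
(1-T)\phi(x)=\frac1p\int_0^1\partial_a\phi(x-\theta a/p)\,d\theta
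\]
we see that $T^{p-j}(1-T)^j\phi(x)$ is $p^{-j}$ times an average of $\partial_a^j\phi$ over the segment $[x-a,x]$. Apply this and \eqref{eq:cauchy} to $\phi=\partial^\beta u$, for $|\beta|\leq r$ and $x\in K$. Since $\binom pj\leq(ep/j)^j$, we get
\[
\|T_ju\|_{K,r}\leq C\Big(\frac{ep}{j}\cdot\frac1p\cdot\frac{Aj|a|}{\rho}\Big)^j|g|_k\leq C2^{-j}|g|_k,
\]
with $C$ independent of $j$. Summing over $j>N$ gives $\|v''\|_{K,r}\leq C2^{-N}|g|_k$. As $p=qN$ with $q$ fixed, $v=v'+v''$ has the required properties.
\end{proof}

The Cauchy estimates also yield the known $P$-convexity of the open sets in Theorems~\ref{thm:elliptic} and~\ref{thm:parabolic}.

\begin{lemma}\label{lem:pconvex}
If $P$ satisfies Cauchy estimates along $W$, then every open set $X$ with $X+W^\perp=X$ is $P$-convex for supports.
\end{lemma}

\begin{proof}
Write $d_X$ for the distance to $\R^d\setminus X$. Let $u\in\D(X)$ and $S=\supp\check P(D)u$. By \eqref{eq:cauchy} applied to $u(-\,\cdot)$, the function $u$ is real analytic along every segment that is parallel to $W$ and avoids $S$. If $x\in X$ and $d_X(x)<\inf_Sd_X$, then a shortest segment from $x$ to $\R^d\setminus X$ is of this kind. As $u$ vanishes near its end point, $u(x)=0$. Together with (B), this shows that $\supp u$ lies in the intersection of $\{d_X\geq\inf_Sd_X\}$ with the convex hull of $S$. By regularization the same is true for $u\in\E'(X)$, which proves the lemma.
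\end{proof}

\section{Approximation on non-convex sets}\label{sec:final}

Proposition~\ref{prop:cutoff} produces zero solutions in $\Omega$ only. We pass to zero solutions in $X$ by Malgrange's duality argument \cite{Malgrange}, for which no estimate is needed.

\begin{proposition}\label{prop:global}
Let $(K,L,X)$ be a triple with $X$ $P$-convex for supports. Assume that for every relatively compact open $\Omega\subseteq X$, every compact $M \subseteq X$ and every $r \in \N_0$ there is a compact $K'$ with $K\subseteq K'\subseteq\inte L$ such that all points outside $K'$ are removable for $(K',M,\Omega,r)$. Then $(K,L,X)$ satisfies $\QR$, and also $\QRo$ if $P$ is hypoelliptic.
\end{proposition}

\begin{proof}
Let $M,r_1,r_2$ be given and put $r=\max\{r_1,r_2\}$. We may assume $K\subseteq M$. We may also assume $\|f\|_L>0$, since otherwise $h_\varepsilon=0$ will do. Choose a relatively compact open $\Omega\subseteq X$ that contains the support of every $u\in\E'(X)$ with $\supp\check P(D)u\subseteq M$. Let $h\in\E(\R^d)$ be the zero solution in $\Omega$ that Proposition~\ref{prop:cutoff}, applied to $K'$, yields for $f$ and $\varepsilon/2$.

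Let $\lambda$ be a linear form on $\E(X)$ that is continuous for $\|\cdot\|_{M,r}$ and vanishes on $\E_P(X)$. By (C) and the open mapping theorem, $\lambda=u\circ P(D)$ for some $u\in\E'(X)$. Then $\check P(D)u=\lambda$ is supported in $M$. Hence $\supp u\subseteq\Omega$ and $\lambda(h)=u(P(D)h)=0$. By the Hahn--Banach theorem there is $h_\varepsilon\in\E_P(X)$ with $\|h-h_\varepsilon\|_{M,r}\leq\frac\varepsilon2\|f\|_L$, and this function satisfies the required estimates.
\end{proof}

\begin{theorem}\label{thm:general}
Let $P$ satisfy Cauchy estimates along $W$, and let $(K,L,X)$ be a triple with $X$ $P$-convex for supports. Assume that for every $x\in\R^d$, no bounded component of $(x+W)\setminus K$ is contained in $X$. Then $(K,L,X)$ satisfies $\QR$, and also $\QRo$ if $P$ is hypoelliptic.
\end{theorem}

\begin{proof}
Let $\Omega\subseteq X$ be open and relatively compact. By assumption, each component of $(x+W)\setminus K$ has a point outside $\overline\Omega$, and such a point is removable. By Lemma~\ref{lem:push}, all points outside $K$ are removable. Now apply Proposition~\ref{prop:global} with $K'=K$.
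\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:elliptic} and~\ref{thm:parabolic}]
An elliptic polynomial is semi-elliptic of type $(m,\ldots,m)$, and Lemma~\ref{lem:cauchy} applies with $W=\R^d$. The polynomial in Theorem~\ref{thm:parabolic} is semi-elliptic of type $(l,m,\ldots,m)$, and Lemma~\ref{lem:cauchy} applies with $W=\{0\}\times\R^n$. Both are hypoelliptic by (A). The sets $X$ and $\R\times G$, respectively, are $P$-convex for supports by Lemma~\ref{lem:pconvex}. In the parabolic case, each slice $(\{t\}\times\R^n)\setminus([t_1,t_2]\times K)$ equals $\{t\}\times(\R^n\setminus K)$ or $\{t\}\times\R^n$. So the hypotheses of Theorem~\ref{thm:general} hold in both cases.
\end{proof}

For the wave operator, the sources can be removed by integrating along characteristics.

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
We verify the hypothesis of Proposition~\ref{prop:global}. Given $\Omega$, we first find a compact $K'$ with $K\subseteq K'\subseteq\inte L$ such that
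\begin{equation}\label{eq:escape}
\text{no component of $\Gamma\setminus K'$ is contained in $\overline\Omega$}
\end{equation}
for any characteristic line $\Gamma$. If $F=K$, take $K'=K$. If $F=L$, choose $\delta>0$ with $K+B(0,\delta)\subseteq L$ and $\overline\Omega+B(0,\delta)\subseteq X$, and put $K'=\{y\,;\,B(y,\delta)\subseteq L\}$. For $y\in\Gamma\setminus K'$ there is $z$ with $|z|<\delta$ and $y+z\notin L$. Let $Z$ be the component of $(\Gamma+z)\setminus L$ through $y+z$. Then $Z-z$ is a connected subset of $\Gamma\setminus K'$ containing $y$. It is not contained in $\overline\Omega$, for otherwise $Z$ would be a bounded subset of $X$. This proves \eqref{eq:escape}.

Write $P(D)=\partial_a\partial_b$ with $a=(1,1)$ and $b=(1,-1)$. For $y\notin K'$, \eqref{eq:escape} gives $\theta\in\R$ such that the segment $[y,y+\theta a]$ avoids $K'$ and $y+\theta a\notin\overline\Omega$. If $g$ is supported in a sufficiently small ball about $y$, then
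\[
w=\int_0^\theta g(\cdot-\tau a)\,d\tau
\]
is supported in a fixed compact set disjoint from $K'$, and $\partial_aw=g-g(\cdot-\theta a)=g$ in $\Omega$. A partition of unity now gives, for each compact $S$ disjoint from $K'$, a compact $S'$ disjoint from $K'$ and a map $I_a:\D(S)\to\D(S')$ with $\partial_aI_ag=g$ in $\Omega$ and $|I_ag|_r\leq C|g|_r$. In the same way we obtain $I_b:\D(S')\to\D(S'')$. The function $v=I_bI_ag$ solves $P(D)v=g$ in $\Omega$, vanishes near $K'$, and satisfies $|v|_r\leq C|g|_r$. Hence every point outside $K'$ is removable.
\end{proof}

\begin{remark}\label{rem:DK}
In \cite[Theorem 1.4]{DK} there is an open set $Y$ with $L\subseteq Y\subseteq X$ such that, for every characteristic line $\Gamma$, the set $X$ contains no compact component of $\Gamma\setminus Y$ and the set $Y$ contains no bounded component of $\Gamma\setminus L$. This implies our hypothesis with $F=L$, as in \cite[Lemma 5.3]{DK}. Indeed, a bounded component $Z\subseteq X$ of $\Gamma\setminus L$ would have a point outside $Y$. The component of $\Gamma\setminus Y$ through that point is closed and contained in $Z$, so it would be a compact subset of $X$.
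\end{remark}

\begin{remark}
The construction of $K'$ and the argument of Remark~\ref{rem:DK} work unchanged with $x+W$ in place of $\Gamma$. So Theorem~\ref{thm:general} remains true if the geometric condition is imposed on $L$ instead of $K$. An operator that acts along $W$ and is elliptic there satisfies Cauchy estimates along $W$, by Lemma~\ref{lem:cauchy} applied in each $x+W$. For semi-elliptic $P$, the subspace $W$ of Lemma~\ref{lem:cauchy} is $\{P_m=0\}^\perp$. Hence \cite[Theorems 5.4, 5.5 and 5.7]{DK} follow as well.
\end{remark}

\end{document}
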